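\documentclass[11pt,oneside,leqno]{amsart}

\usepackage[top=2.5cm,bottom=2cm,left=2cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\pz}{\partial_z}
\newcommand{\lenloc}{L^1_{\mathrm{loc}}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tl}{\widetilde{\ell}}

\begin{document}

\title[A short proof of the zero-filter limit]{A short proof of the
zero-filter limit for a nonlocal Lagrangian traffic flow model}
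\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the nonlocal Lagrangian traffic model of Coclite,
Karlsen, and Risebro converges to the LWR model, with $L^1$ rate
$\sqrt{\alpha}$, as the filter size $\alpha$ tends to zero. We join two
filters by interpolating linearly between their inverse functions, and regard
the resulting family of solutions as one function on a strip. A single bound
on its total variation, obtained from the triangle and Cauchy--Schwarz
inequalities, gives both the convergence and the rate. No compactness
argument or Kuznetsov lemma is needed. The constant in the error estimate is
within a factor $\sqrt{\pi/2}$ of the best possible one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the LWR model \cite{LW,Richards}, the density $u$ of cars on a road obeys
the conservation law
\[
  \pt u+\px\bigl(uV(u)\bigr)=0,
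\]
where the speed $V$ is a non-increasing function. Nonlocal models let the
speed depend on an average of the traffic ahead, taken over a distance of
order $\alpha$, the ``filter size''. One then wants to recover the entropy
solution of the LWR model in the ``zero-filter'' limit $\alpha\to0$. This can
fail for general nonlocal conservation laws \cite{CCS}. For traffic models in
Eulerian coordinates, strong convergence has been derived from total variation
bounds \cite{CCDKP,CCMS}, and weak-$\star$ convergence from the theory of
Hamilton--Jacobi equations \cite{KP}.

Coclite, Karlsen, and Risebro \cite{CKR} introduced a model in which the
average is taken with respect to the car label $z$. The spacing $y=1/u$ solves
\begin{equation}\label{eq:y}
  \pt y=\pz W(\overline{y}),\qquad y(\cdot,0)=y_0,
\end{equation}
where $W(y)=V(1/y)$ and
\[
  \overline{h}(z)=\int_0^\infty\Phi_\alpha(\zeta)h(z+\zeta)\,d\zeta,
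  \qquad
  \Phi_\alpha(\zeta)=\frac1\alpha\Phi\Bigl(\frac\zeta\alpha\Bigr).
\]
The function $\Phi\ge0$ is non-increasing, with unit mass and finite first
moment $m=\int_0^\infty\zeta\Phi(\zeta)\,d\zeta$. Averaging \eqref{eq:y} gives
a closed equation for the filtered variable $w_\alpha=\overline y$,
\begin{equation}\label{eq:walpha}
  \pt w_\alpha=\pz\overline{W(w_\alpha)},\qquad
  w_\alpha(\cdot,0)=\overline{y_0}.
\end{equation}
The main result of \cite{CKR} (Theorems 5.5 and 5.6 there) is that, for
$1\le y_0\in BV(\R)$, the functions $w_\alpha$ converge at the rate
$\sqrt\alpha$ to the entropy solution of the Lagrangian LWR equation
\begin{equation}\label{eq:local}
  \pt w=\pz W(w),\qquad w(\cdot,0)=y_0.
\end{equation}

The proof in \cite{CKR} constructs $w_\alpha$ from a fully discrete scheme,
proves $L^1$ contraction by a weighted estimate, deduces uniform $BV$ and time
continuity bounds, and extracts a limit by compactness. The rate requires a
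further argument, based on Kuznetsov's doubling of the space and time
variables \cite{Kuznetsov}. In \cite{CKR2}, which also covers non-monotone
fluxes in several dimensions, the same authors solve the nonlocal equation as
an ODE in a Banach space. They obtain the rate from an estimate of continuous
dependence on the filter, which is derived from nonlocal entropy inequalities.
Related estimates for general L\'evy operators were proved earlier in
\cite{ACJ}, using a lemma of Kuznetsov type.

In this paper we prove the theorem of \cite{CKR} in the form
\begin{equation}\label{eq:rate}
  \norm{w_\alpha(\cdot,t)-w(\cdot,t)}_{L^1(\R)}
  \le\abs{y_0}_{BV(\R)}\Bigl(m\alpha+\sqrt{2mLt\alpha}\Bigr),
  \qquad L=\norm{W'}_\infty.
\end{equation}
The filter may be discontinuous, and we drop the assumption, made for the rate
in \cite{CKR}, that $y_0$ has equal limits at $\pm\infty$. The explicit
constant displayed in \cite[Theorem 5.6]{CKR} needs a correction, and
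\eqref{eq:rate} implies the corrected bound; see Section~\ref{sec:example}.

The idea is as follows. If $\ell$ is the inverse function of the filter, then
$\pz\overline h$ is the integral over $r$ of the differences
$h(z+\ell(r))-h(z)$, and $\int\ell\,dr=1$. Given two filters, we consider the
equations with shifts $(1-\theta)\ell+\theta\tl$ for all $\theta\in[0,1]$ at
once. One time step then replaces the gradient in $(z,\theta)$ by an average
of sheared copies of it. Both filters have unit mass, so the mean shear is
zero, and only its variance increases the total variation. Variances add over
the time steps, which explains the square root in \eqref{eq:rate}.

This one computation (Lemma~\ref{lem:key}) takes the place of the contraction
estimate, the uniform $BV$ and time continuity bounds, the compactness
argument, and Kuznetsov's lemma. It involves no entropies, mollifiers, or test
functions. The only result on conservation laws that we quote is
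Kru\v{z}kov's uniqueness theorem, and it serves only to call the limit
\emph{the} entropy solution. The convergence, the rate, and the entropy
inequalities are proved without it.

Several ingredients are borrowed. The filtered variable, the monotonicity of
the explicit scheme, and the entropy calculation that identifies the limit
come from \cite{CKR}. The ODE viewpoint and the plan of comparing two filters
come from \cite{CKR2}. Differentiating along a path of solutions is a familiar
way to estimate distances; see \cite{BB} for paths of initial data and
\cite{Evans} for the viscosity parameter in Hamilton--Jacobi equations.
Pairing $\ell(r)$ with $\tl(r)$ is the monotone coupling of two L\'evy
measures. Couplings of L\'evy measures with quadratic cost were used in
\cite{GMS}, within a doubling argument for viscosity solutions. Our
contribution is Lemma~\ref{lem:key} and the proof built on it.

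\smallskip

Section~\ref{sec:scheme} compares two filters by means of a time-discrete
scheme. Section~\ref{sec:limit} deduces the zero-filter limit.
Section~\ref{sec:example} tests the estimate on an explicit example.

\section{Analysis of a time-discrete scheme}\label{sec:scheme}

We begin with the assumptions and some formulas for the averaging operator.
Throughout, $T>0$ is arbitrary and
\begin{equation}\label{eq:W}
  W\in C^1(\R),\qquad 0\le W'\le L.
\end{equation}
This covers the setting of \cite{CKR}. Indeed, if $V\in C^1([0,\infty))$ is
non-increasing, then $W(y)=V(1/y)$ has a bounded non-negative derivative on
$[1,\infty)$, and we continue it affinely to $y<1$. By Lemma~\ref{lem:ode}
below, solutions with data in $[1,\infty)$ stay in that range. We write
$C_b(\R)$ for the bounded continuous functions. Functions in $BV(\R)$ have
finite total variation but need not be integrable.

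By a \emph{kernel} we mean a non-increasing function
$K:[0,\infty)\to[0,\infty)$ with
\[
  \int_0^\infty K(\zeta)\,d\zeta=1,\qquad
  m_K:=\int_0^\infty\zeta K(\zeta)\,d\zeta<\infty .
\]
Set $A_Kh(z)=\int_0^\infty K(\zeta)h(z+\zeta)\,d\zeta$. Since $A_Kh$ is an
average of translates of $h$,
\begin{equation}\label{eq:average}
  \abs{A_Kh}_{BV(\R)}\le\abs{h}_{BV(\R)},\qquad
  \norm{A_Kh-h}_{L^1(\R)}\le m_K\abs{h}_{BV(\R)}.
\end{equation}

Fix any $R\ge K(0)$. For $r>0$, let $\ell(r)$ be the length of the interval
$\{K>r\}$. Thus $\ell$ is the generalised inverse of $K$, and it vanishes for
$r\ge R$. By Fubini's theorem,
\[
  \int_0^\infty K(\zeta)f(\zeta)\,d\zeta
  =\int_0^R\int_0^{\ell(r)}f(\zeta)\,d\zeta\,dr
\]
for bounded or non-negative $f$. The choices $f=1$, $f=2\zeta$, and
$f=h(z+\cdot)$ give
\begin{equation}\label{eq:moments}
  \int_0^R\ell\,dr=1,\qquad
  \int_0^R\ell^2\,dr=2m_K,\qquad
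  A_Kh(z)=\int_0^R\int_z^{z+\ell(r)}h(\zeta)\,d\zeta\,dr.
\end{equation}
Hence $A_Kh$ is Lipschitz continuous whenever $h$ is bounded, and
\begin{equation}\label{eq:derivative}
  \pz A_Kh(z)=\int_0^R\bigl[h(z+\ell(r))-h(z)\bigr]\,dr,
  \qquad h\in C_b(\R).
\end{equation}

We approximate the problem
\begin{equation}\label{eq:v}
  \pt v=\pz A_KW(v),\qquad v(\cdot,0)=v_0,
\end{equation}
by Euler's method, keeping $z$ continuous: $v^0=v_0$ and
\begin{equation}\label{eq:scheme}
  v^{k+1}(z)=v^k(z)+\Dt\int_0^R
  \bigl[W\bigl(v^k(z+\ell(r))\bigr)-W\bigl(v^k(z)\bigr)\bigr]\,dr,
\end{equation}
under the CFL condition
\begin{equation}\label{eq:cfl}
  \Dt\,RL\le1.
\end{equation}

For a fixed kernel, elementary ODE theory provides all that we need; compare
\cite[Section 3]{CKR2}.

\begin{lemma}\label{lem:ode}
Let $v_0$ be bounded and Lipschitz continuous. Then \eqref{eq:v} has a unique
Lipschitz continuous weak solution $v$ on $\R\times[0,T]$. It belongs to
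$C^1([0,T];C_b(\R))$ and satisfies $\inf v_0\le v\le\sup v_0$. If
$\Dt=t/n$, then $v^n\to v(\cdot,t)$ uniformly as $n\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:derivative}, the map $F(v)=\pz A_KW(v)$ is Lipschitz continuous
on $C_b(\R)$, with constant $2RL$. The Picard--Lindel\"of theorem gives a
unique global solution of $v'=F(v)$, $v(0)=v_0$. Since $v'$ is Lipschitz
continuous on $[0,T]$, the errors $e_k=\norm{v^k-v(\cdot,k\Dt)}_\infty$ obey
$e_{k+1}\le(1+2RL\Dt)e_k+C\Dt^2$, so Euler's method converges. Under
\eqref{eq:cfl} the function $s\mapsto s-\Dt RW(s)$ is non-decreasing. Thus
\eqref{eq:scheme} preserves order and constants, which gives the bounds on
$v$.

Gronwall's inequality, applied to $v(\cdot+\zeta,t)-v(\cdot,t)$, shows that
$v$ is Lipschitz continuous in $z$, and $\pt v=F(v)$ is bounded. Conversely,
a Lipschitz continuous weak solution lies in $C([0,T];C_b(\R))$, and therefore
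solves the same ODE.
\end{proof}

Now let $K$ and $\tK$ be two kernels, with inverses $\ell$ and $\tl$, and take
$R\ge\max\{K(0),\tK(0)\}$. Put $g=\tl-\ell$. By \eqref{eq:moments},
\begin{equation}\label{eq:meanzero}
  \int_0^R g\,dr=0,\qquad \kappa:=L\int_0^Rg^2\,dr<\infty.
\end{equation}
On the strip $S=\R\times[0,1]$, define the area-preserving shears
\[
  \tau_r(z,\theta)=\bigl(z+\ell(r)+\theta g(r),\,\theta\bigr),
\]
and, for a function $U$ on $S$, set
\[
  GU=U+\Dt\int_0^R\bigl[W(U)\circ\tau_r-W(U)\bigr]\,dr.
\]
On the edge $\theta=0$ this is one step of \eqref{eq:scheme} for $K$, and on
the edge $\theta=1$ it is one step for $\tK$. For $c\ge0$ we use the
anisotropic total variation
\[
  N_c(U)=\iint_S\abs{(\pz U,\partial_\theta U)}_c\,dz\,d\theta\in[0,\infty],
  \qquad \abs{(p,q)}_c=\sqrt{cp^2+q^2}.
\]

The next lemma is the heart of the proof. It says that a time step can be
paid for by a small increase of $c$.

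\begin{lemma}\label{lem:key}
Assume \eqref{eq:cfl}. If $U$ is bounded and Lipschitz continuous on $S$, then
so is $GU$, and
\[
  N_c(GU)\le N_{c+\kappa\Dt}(U)\qquad\text{for all $c\ge0$.}
\]
\end{lemma}

\begin{proof}
The functions $W(U)\circ\tau_r$ are uniformly bounded, and their Lipschitz
constants are at most $C(1+\abs{g(r)})$, which is integrable over $(0,R)$. So
$GU$ is bounded and Lipschitz continuous, and its weak gradient may be
computed under the integral sign. With $p=\pz U$, $q=\partial_\theta U$, and
$a=\Dt\,W'(U)$, the chain rule gives
\[
  \nabla GU=(1-Ra)\,(p,q)
  +\int_0^R\bigl[a\,\bigl(p,\,q+g(r)p\bigr)\bigr]\circ\tau_r\,dr
  \qquad\text{a.e.~in $S$.}
\]
Here $a\ge0$ and $1-Ra\ge0$. We apply the triangle inequality, integrate over
$S$, and remove $\tau_r$ by a change of variables:
\[
  N_c(GU)\le\iint_S\Bigl[(1-Ra)\abs{(p,q)}_c
  +a\int_0^R\abs{\bigl(p,\,q+g(r)p\bigr)}_c\,dr\Bigr]\,dz\,d\theta.
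\]
At each point of $S$, the weights $1-Ra$ and $a\,dr$ have total mass one. By
the Cauchy--Schwarz inequality, the square of the bracket is at most
\begin{align*}
  &(1-Ra)(cp^2+q^2)+a\int_0^R\bigl(cp^2+(q+g(r)p)^2\bigr)\,dr\\
  &\qquad=cp^2+q^2+2apq\int_0^Rg\,dr+ap^2\int_0^Rg^2\,dr
  \;\le\;(c+\kappa\Dt)\,p^2+q^2,
\end{align*}
where the last step uses \eqref{eq:meanzero} and $a\le L\Dt$.
\end{proof}

Iterating the lemma, we can compare the solutions on the two edges of the
strip.

\begin{theorem}\label{thm:stability}
Let $v$ and $\tv$ solve \eqref{eq:v} with kernels $K$ and $\tK$, and with
Lipschitz continuous data $v_0$ and $\tv_0$ of total variation at most $B$.
Then, for $0\le t\le T$,
\begin{equation}\label{eq:stability}
  \norm{\tv(\cdot,t)-v(\cdot,t)}_{L^1(\R)}
  \le\norm{\tv_0-v_0}_{L^1(\R)}
  +B\sqrt{Lt}\,\bigl\|\tl-\ell\bigr\|_{L^2(0,\infty)}.
\end{equation}
\end{theorem}

\begin{proof}
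Take $\Dt=t/n$, with $n$ so large that \eqref{eq:cfl} holds. Let
$U^0=(1-\theta)v_0+\theta\tv_0$ and $U^{k+1}=GU^k$. Then $U^n(\cdot,0)=v^n$
and $U^n(\cdot,1)=\tv^n$. Since $N_0(U)=\iint_S\abs{\partial_\theta U}$,
Lemma~\ref{lem:key} gives
\[
  \norm{\tv^n-v^n}_{L^1(\R)}\le N_0(U^n)\le N_{\kappa\Dt}(U^{n-1})
  \le\dots\le N_{\kappa t}(U^0).
\]
As $\abs{(p,q)}_c\le\abs q+\sqrt c\,\abs p$, the last term is at most
$\norm{\tv_0-v_0}_{L^1(\R)}+B\sqrt{\kappa t}$. Let $n\to\infty$, and use
Lemma~\ref{lem:ode} and Fatou's lemma.
\end{proof}

\begin{remark}\label{rem:bv}
For $\tK=K$, \eqref{eq:stability} is the $L^1$ contraction principle. Taking
also $\tv_0=v_0(\cdot+\zeta)$, we obtain
$\abs{v(\cdot,t)}_{BV(\R)}\le\abs{v_0}_{BV(\R)}$. Neither fact is needed for
Theorem~\ref{thm:main}.
\end{remark}

\section{Zero-filter limit and rate of convergence}\label{sec:limit}

An \emph{entropy solution} of \eqref{eq:local} is a bounded function
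$w\in C([0,T];\lenloc(\R))$ such that $w(\cdot,0)=y_0$ and
\begin{equation}\label{eq:entropy}
  \int_0^T\!\!\int_\R\bigl(\eta(w)\pt\varphi-Q(w)\pz\varphi\bigr)\,dz\,dt
  \ge\Bigl[\int_\R\eta(w)\varphi\,dz\Bigr]_{t=0}^{t=T}
\end{equation}
whenever $\eta\in C^2(\R)$ is convex, $Q'=\eta'W'$, and
$0\le\varphi\in C_c^\infty(\R\times[0,T])$. The choices $\eta(s)=\pm s$ show
that $w$ is then a weak solution. Kru\v{z}kov's uniqueness theorem
\cite{Kruzkov} states that, for $W\in C^1(\R)$ and $y_0\in L^\infty(\R)$,
there is at most one entropy solution.

We can now prove the main result.

\begin{theorem}\label{thm:main}
Suppose that $W$ satisfies \eqref{eq:W}, that $\Phi$ is a kernel with first
moment $m$, and that $y_0\in BV(\R)$. For every $\alpha>0$, the problem
\eqref{eq:walpha} has a unique Lipschitz continuous weak solution $w_\alpha$,
and $\inf y_0\le w_\alpha\le\sup y_0$. As $\alpha\to0$, the whole family
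$w_\alpha$ converges in $C([0,T];\lenloc(\R))$ to the entropy solution $w$ of
\eqref{eq:local}. Moreover, for all $\alpha>0$ and $0\le t\le T$,
\begin{equation}\label{eq:main}
  \norm{w_\alpha(\cdot,t)-w(\cdot,t)}_{L^1(\R)}
  \le\abs{y_0}_{BV(\R)}\Bigl(m\alpha+\sqrt{2mLt\alpha}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
The function $\Phi_\alpha$ is a kernel with first moment $m\alpha$, and
$A_{\Phi_\alpha}y_0$ is Lipschitz continuous, with values between $\inf y_0$
and $\sup y_0$. So the first assertion follows from Lemma~\ref{lem:ode}.

Let $\ell_\alpha\ge0$ be the inverse of $\Phi_\alpha$. By \eqref{eq:moments},
\[
  \norm{\ell_\alpha-\ell_\beta}_{L^2}^2
  \le\norm{\ell_\alpha}_{L^2}^2+\norm{\ell_\beta}_{L^2}^2=2m(\alpha+\beta).
\]
Theorem~\ref{thm:stability} and \eqref{eq:average} therefore give
\[
  \norm{w_\alpha(\cdot,t)-w_\beta(\cdot,t)}_{L^1(\R)}
  \le\abs{y_0}_{BV(\R)}\Bigl(m(\alpha+\beta)+\sqrt{2mLt(\alpha+\beta)}\Bigr).
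\]
Hence $w_\alpha$ is Cauchy in $C([0,T];\lenloc(\R))$ as $\alpha\to0$. Its
limit $w$ is bounded, and $w(\cdot,0)=y_0$ by \eqref{eq:average}. Letting
$\beta\to0$, we obtain \eqref{eq:main} from Fatou's lemma.

It remains to check \eqref{eq:entropy}, which we do as in \cite{CKR}. Since
$\eta'$ and $W$ are non-decreasing,
\[
  Q(b)-Q(a)-\eta'(a)\bigl(W(b)-W(a)\bigr)
  =\int_a^b\bigl(\eta'(s)-\eta'(a)\bigr)W'(s)\,ds\ge0
\]
for all $a,b\in\R$. Take $a=w_\alpha(z,t)$ and
$b=w_\alpha(z+\ell_\alpha(r),t)$, and integrate in $r$. By
\eqref{eq:derivative}, the result is
\[
  \pt\eta(w_\alpha)\le\pz\overline{Q(w_\alpha)}.
\]
Thus \eqref{eq:entropy} holds with $\eta(w_\alpha)$ and
$\overline{Q(w_\alpha)}$ in place of $\eta(w)$ and $Q(w)$. Now
$\eta(w_\alpha)\to\eta(w)$ in $C([0,T];\lenloc(\R))$, and
\[
  \overline{Q(w_\alpha)}-Q(w)
  =\overline{Q(w_\alpha)-Q(w)}+\Bigl(\overline{Q(w)}-Q(w)\Bigr)\to0
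  \quad\text{in $\lenloc(\R\times[0,T])$.}
\]
Indeed, the first term tends to zero in $L^1$ by \eqref{eq:main}, and the
second tends to zero in $\lenloc$ because $Q(w)$ is bounded and $\Phi_\alpha$
is an approximate identity. This proves \eqref{eq:entropy}.
\end{proof}

The strong convergence of the spacing for the exponential filter follows in
the same way as in \cite[Corollary 5.7]{CKR}.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, the function
$y_\alpha=y_0+\int_0^t\pz W(w_\alpha)\,ds$ is a bounded weak solution of
\eqref{eq:y} on $\R\times[0,T]$, and $\overline{y_\alpha}=w_\alpha$. If
$\Phi(\zeta)=e^{-\zeta}$, then
\[
  \norm{y_\alpha(\cdot,t)-w(\cdot,t)}_{L^1(\R)}
  \le\abs{y_0}_{BV(\R)}\Bigl(2\alpha+\sqrt{2Lt\alpha}\Bigr).
\]
\end{corollary}

\begin{proof}
The function $y_\alpha$ is bounded since $w_\alpha$ is Lipschitz continuous.
Averaging its definition and using \eqref{eq:walpha}, we find
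$\overline{y_\alpha}=w_\alpha$, and \eqref{eq:y} follows. For the exponential
filter, $m=1$ and $y_\alpha=w_\alpha-\alpha\pz w_\alpha$. Now combine
Remark~\ref{rem:bv} with \eqref{eq:main}.
\end{proof}

\begin{remark}
As in \cite{CKR}, our kernels are finite at the origin. If one admits
$\Phi(0+)=\infty$, then \eqref{eq:main} still holds for every Lipschitz
continuous weak solution $w_\alpha$ of \eqref{eq:walpha}. To see this, let
$K_n$ be $\min\{\Phi_\alpha,n\}$, normalised to have unit mass. Then
$\delta_n=\norm{K_n-\Phi_\alpha}_{L^1}\to0$ and $m_{K_n}\to m\alpha$. Let
$v_n$ solve \eqref{eq:v} with kernel $K_n$ and datum $A_{K_n}y_0$. By
Theorem~\ref{thm:main}, $v_n$ satisfies \eqref{eq:main} with $m_{K_n}$ in
place of $m\alpha$. Being Lipschitz continuous, $w_\alpha$ satisfies the same
equation and initial condition as $v_n$, up to errors bounded by $C\delta_n$.
Subtracting, multiplying by the sign of $v_n-w_\alpha$, and using
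\eqref{eq:derivative}, we get
\[
  \pt\abs{v_n-w_\alpha}\le\pz A_{K_n}\abs{W(v_n)-W(w_\alpha)}+C\delta_n.
\]
After an integration by parts,
$E_n(t)=\sup_x\int_\R e^{-\abs{z-x}}\abs{v_n-w_\alpha}(z,t)\,dz$ is seen to
satisfy $E_n(t)\le C'\delta_n+L\int_0^tE_n(s)\,ds$. By Gronwall's inequality
$v_n(\cdot,t)\to w_\alpha(\cdot,t)$ in $\lenloc(\R)$, and Fatou's lemma gives
the claim.
\end{remark}

\section{An explicit example}\label{sec:example}

We close by showing that little can be gained in \eqref{eq:main}. Let $B,L>0$
and $y_0=1+B\chi_{(0,\infty)}$. Choose $W$ as in \eqref{eq:W}, with $W'=L$ on
$[1,1+B]$ and $W'=0$ near $+\infty$, so that $V(u)=W(1/u)$ is an admissible
speed function. Both equations are linear on the range of the data. Hence
$w(z,t)=y_0(z+Lt)$ and, by \eqref{eq:derivative},
\[
  w_\alpha(z,t)=\mathbb{E}\,y_0\bigl(z+\alpha\xi+\alpha X_{t/\alpha}\bigr).
\]
Here $\xi$ has density $\Phi$, and $X$ is an independent compound Poisson
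process with generator $h\mapsto L\int_0^R[h(\cdot+\ell(r))-h]\,dr$, where
$\ell$ is the inverse of $\Phi$. By \eqref{eq:moments}, $X_s$ has mean $Ls$
and variance $2mLs$. Since $y_0$ is a single step,
\[
  \norm{w_\alpha(\cdot,t)-w(\cdot,t)}_{L^1(\R)}
  =B\,\mathbb{E}\abs{\alpha\xi+\alpha X_{t/\alpha}-Lt}.
\]
At $t=0$ this equals $Bm\alpha$, so \eqref{eq:main} is an equality. For
$t>0$, the variables $(\alpha X_{t/\alpha}-Lt)/\sqrt{2mLt\alpha}$ have second
moment one, and by the central limit theorem they converge in law to a
standard Gaussian. Therefore
\begin{equation}\label{eq:sharp}
  \lim_{\alpha\to0}
  \frac{\norm{w_\alpha(\cdot,t)-w(\cdot,t)}_{L^1(\R)}}{B\sqrt{2mLt\alpha}}
  =\sqrt{\frac2\pi}.
\end{equation}
So the rate in \eqref{eq:main} is optimal for every kernel, and the constant
can be lowered by a factor of at most $\sqrt{\pi/2}$.

\begin{remark}
With $B=\abs{y_0}_{BV(\R)}$, the bound displayed in \cite[Theorem 5.6]{CKR} is
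$2\sqrt{2TLB\alpha}$ for $t\le T$. It cannot hold literally, since it tends to
zero with $T$, whereas the initial error $\norm{\overline{y_0}-y_0}_{L^1(\R)}$
does not. Besides this initial error, the last lines of the proof there omit
the moment $m$ and one factor $B$; compare \eqref{eq:sharp}. Restoring the
three gives $B\bigl(m\alpha+2\sqrt{2mLT\alpha}\bigr)$, and this bound follows
from \eqref{eq:main}.
\end{remark}

\end{document}
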